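\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsfonts,mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Var}{Var}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M_1}
\newcommand{\cE}{\mathcal E_R}
\newcommand{\cL}{\mathcal L}
\newcommand{\med}{\mathfrak m}
\newcommand{\bP}{\overline\Phi}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title[Optimal rates and limit sets for high Gaussian minima]{High Minima of Gaussian Processes: Optimal Rates and Limit Sets of Minimizer Locations}
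\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the minimum of a continuous centred Gaussian process on a compact metric space, attained at $T$. Hashorva and Novikov proved that, given $M>u$, the overshoot $u(M-u)$ is asymptotically exponential, and that the law of $T$ converges if the covariance energy has a unique minimizer. We prove explicit error bounds at every level $u>0$, and for the location also given $M=u$. The errors are $o(1/u)$ in total variation and $o(u^{-1/2})$ in the energy norm, and neither rate can be improved. We then drop uniqueness. For nondegenerate increments, the overshoot and the location are asymptotically independent, and the limit laws of $T$ form a compact connected set of optimal measures. Every compact connected set of symmetric probability measures on $[-1,1]$ occurs in this way. The law of $T$ converges for analytic processes of finite rank, but it can diverge for a stationary process with entire sample paths.
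\end{abstract}

\maketitle

\section{Introduction}

Consider first a centred Gaussian vector $(X_1,\ldots,X_n)$ with invertible covariance matrix $\Sigma$, and let $M=X_T$ be its smallest coordinate. The form $\boldsymbol p^{\mathsf T}\Sigma\boldsymbol p$ takes its least value $\sigma_*^2$ over probability vectors at a single point $\boldsymbol p$. With $\xi$ a unit exponential variable, the results of \cite{H07} imply
\begin{equation}\label{eq:intro}
 \cL\bigl(u(M-u)\mid M>u\bigr)\Longrightarrow\cL(\sigma_*^2\xi),
 \qquad
 \cL(T\mid M>u)\Longrightarrow\sum_ip_i\delta_i,\qquad u\to\infty;
\end{equation}
see \cite[Section~1]{HN}. For singular $\Sigma$ there may be many minimizers. If $Y,\eta_1,\eta_2$ are independent standard normal variables and $a,b>0$, then for
\[
 (Y+a\eta_1,\ Y-a\eta_1,\ Y+b\eta_2,\ Y-b\eta_2)
\]
all vectors $(p,p,\frac12-p,\frac12-p)$, $0\le p\le\frac12$, are optimal. The conditional law of $T$ still converges, and its limit is uniform whatever $a$ and $b$ are (Lemma~\ref{lem:cone}). This suggests that a high minimum might always select one distinguished optimal measure.

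For processes, the vector $\boldsymbol p$ is replaced by a probability measure of least covariance energy \cite{AMS}. Chakrabarty and Samorodnitsky \cite{CS} obtained \eqref{eq:intro} for a class of smooth processes. Wu, Chakrabarty and Samorodnitsky \cite{WCS} treated the location for stationary processes with strictly convex covariance, and related the tail of $M$ to small ball probabilities. Hashorva and Novikov \cite[Theorems~2.1 and~2.3]{HN} proved the overshoot limit for all continuous processes with $\sigma_*>0$. They also showed that all limit laws of $T$ are optimal, which gives convergence when the optimal measure is unique. These theorems come without rates. Later, D\k{e}bicki, Hashorva and Novikov \cite[Theorem~2.1]{DHN} showed, among other things, that $M$ has hazard rate $u/\sigma_*^2+o(1)$ provided that the potential of the optimal measure is constant.

This paper answers two questions left by these results. The first is how fast the limits are approached. We give bounds that hold for every process and every positive level, and we determine exactly which rates are valid for all processes. The hazard rate expansion just quoted follows with no condition on the potential. The proofs combine an integration by parts formula of \cite{HN} with Ehrhard's inequality \cite{E}, which takes the place of the log-concavity used in \cite{HN}. For earlier applications of Ehrhard's inequality to lower deviations of convex functionals, see \cite{PV}.

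The second question is whether uniqueness of the optimal measure is needed. When sample minimizers are tied, the law of $T$ depends on how ties are broken, so we ask this for processes with nondegenerate increments. Asymptotic independence of $u(M-u)$ and $T$ then holds without uniqueness. Convergence of the law of $T$ does not, even under stationarity and analyticity, and in general the limit laws are subject to no restriction beyond forming a compact connected set of optimal measures.

Organisation of the paper: Section~2 presents the results and two examples, and Section~3 proves them. Three lemmas needed for the constructions are collected in the appendix.

\section{Main results}

Throughout, $X(t)$, $t\in K$, is a centred Gaussian process with continuous paths and covariance $R$ on a nonempty compact metric space. For a finite signed measure $\rho$ on $K$ put
\[
 k_\rho(t)=\int_KR(s,t)\,\rho(ds),\qquad \cE(\rho)=\int_Kk_\rho\,d\rho.
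\]
The least value of $\cE$ on the set $\cM(K)$ of probability measures is $\sigma_*^2$, and the measures attaining it are called optimal. We assume $\sigma_*>0$, since otherwise $M=\min_KX\le0$ almost surely. Let $T$ be any random point with $X(T)=M$, and write
\[
 q(u)=\Pp\{M>u\},\qquad \mu_u=\cL(T\mid M>u),\qquad \pi_u=\cL(T\mid M=u),
\]
where $\pi_u$ is a regular conditional law. Let $\med$ be the median of $\max_KX$ and let $\beta(\eps)=-\log\Pp\{\|X\|_\infty\le\eps\}$, which is finite for $\eps>0$. The standard normal density and tail are $\varphi$ and $\bP$, and $\dtv(P,P')=\sup_A|P(A)-P'(A)|$.

All our bounds are expressed through the functions $\Delta$ and $\theta$ defined by
\[
 q(u)=\bP\left(\frac{u+\Delta(u)}{\sigma_*}\right),\qquad \theta(u)=-\Delta'_+(u),\qquad u\in\mathbb R.
\]

\begin{lemma}\label{lem:profile}
The function $\Delta$ is finite, convex and nonincreasing, and $\Delta(u)\to0$ as $u\to\infty$. The function $\theta$ is nonincreasing, $0\le\theta<1$, and $\int_0^\infty\theta(u)\,du\le\med$. For $u,\eps>0$,
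\[
 \Delta(u)\le\min\left\{\med,\ \eps+\frac{\sigma_*^2\beta(\eps)}u\right\},
 \qquad
 \theta(u)\le\min\left\{\frac{\med}{u+\med},\ \frac{2\Delta(u/2)}u\right\}.
\]
\end{lemma}

In particular, $M$ has a positive density. We take its right-continuous version $p$ and put $\lambda_M=p/q$. The first theorem sharpens \cite[Theorem~2.1]{HN}.

\begin{theorem}\label{thm:overshoot}
For every $u>0$,
\[
 D(u):=\dtv\Bigl(\cL\bigl(u(M-u)\mid M>u\bigr),\cL(\sigma_*^2\xi)\Bigr)
 \le\max\left\{\theta(u),\frac{\Delta(u)}u\right\}+\frac{2\sigma_*^2}{u^2}
 \le\frac{\med}u+\frac{2\sigma_*^2}{u^2}.
\]
Moreover, $D(u)=o(1/u)$ and $\lambda_M(u)=u/\sigma_*^2+o(1)$ as $u\to\infty$.
\end{theorem}

The next theorem is a local and quantitative form of \cite[Theorem~2.3]{HN}.

\begin{theorem}\label{thm:location}
For Lebesgue almost every $u>0$,
\begin{equation}\label{eq:main}
 \sigma_*\le\cE(\pi_u)^{1/2}\le\frac{\sigma_*}{1-\theta(u)}\le\sigma_*\left(1+\frac{\med}u\right),
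\end{equation}
and the same holds for $\mu_u$ at every $u>0$. Consequently, there is a nonincreasing integrable function $r$ on $[1,\infty)$ such that, for every optimal $\nu$,
\begin{equation}\label{eq:energy}
 \cE(\mu_u-\nu)\le\cE(\mu_u)-\sigma_*^2\le r(u)=o(1/u).
\end{equation}
If $\nu$ is unique, then $\pi_u\Longrightarrow\nu$ as $u\to\infty$ outside a null set, and
\[
 \cL\bigl((u(M-u),T)\mid M>u\bigr)\Longrightarrow\cL(\sigma_*^2\xi)\otimes\nu.
\]
\end{theorem}

By \eqref{eq:energy}, $\Ee\{h(T)\mid M>u\}=\int h\,d\nu+o(u^{-1/2})$ uniformly on the unit ball of the reproducing kernel Hilbert space of $X$. If $\beta(\eps)=O(\eps^{-\alpha})$, then Lemma~\ref{lem:profile} improves both $D(u)$ and $\cE(\mu_u-\nu)$ to $O(u^{-1-1/(1+\alpha)})$. Without such information the rates above are the best possible.

\begin{theorem}\label{thm:sharp}
Let $e,r:[1,\infty)\to[0,\infty)$, where $e(u)\to0$ as $u\to\infty$ and $r$ is nonincreasing and integrable. There is a process on $[0,1]$ with $\sigma_*=1$ and a unique optimal measure $\nu$ such that, for all sufficiently large $u$,
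\[
 D(u)\ge\frac{e(u)}u,\qquad \cE(\mu_u-\nu)\ge r(u).
\]
\end{theorem}

\begin{remark}
The coefficient of $\med/u$ in \eqref{eq:main} cannot be lowered either. With independent standard normal $Y,\eta_1,\ldots,\eta_n$, take $X(0)=Y$ and $X(i)=2Y+\eta_i/\sqrt{2\log n}$, $1\le i\le n$. Then $\sigma_*=1$, and as $n\to\infty$ we have $\med\to1$ and $M\to\min\{Y,2Y-1\}$ in probability. For $B=\{1-2\eps<M<1-\eps\}$ it follows that
$\cE(\cL(T\mid B))^{1/2}\ge1+\Pp\{T\ne0\mid B\}\to2$. Since $\cL(T\mid B)$ is a mixture of the laws $\pi_u$, $u>1-2\eps$, a coefficient $c$ must satisfy $2\le1+c/(1-2\eps)$ for all small $\eps$.
\end{remark}

We now allow several optimal measures and assume instead that
\begin{equation}\label{eq:ND}
 \Var(X(s)-X(t))>0\qquad\text{whenever }s\ne t.
\end{equation}
Then the sample minimizer is almost surely unique \cite[Lemma~2.6]{KP}, so $\mu_u$ is determined by $R$. Let $\mathcal C_X$ be the set of weak subsequential limits of $\mu_u$ as $u\to\infty$.

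\begin{theorem}\label{thm:limits}
Suppose that \eqref{eq:ND} holds.
\begin{enumerate}[(i)]
\item $\mathcal C_X$ is a nonempty compact connected set of optimal measures. If $u_n\to\infty$ and $\mu_{u_n}\Longrightarrow\mu$, then
\[
 \cL\bigl((u_n(M-u_n),T)\mid M>u_n\bigr)\Longrightarrow\cL(\sigma_*^2\xi)\otimes\mu.
\]
\item Let $K\subset\mathbb R^d$ be semialgebraic and let $X=\sum_{i=1}^n\eta_if_i$, with independent standard normal $\eta_i$ and functions $f_i$ that are real analytic near $K$. Then $\mu_u$ converges weakly as $u\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) covers random trigonometric polynomials and, by interpolation, Gaussian vectors with singular covariance. Our last theorem is a converse to (i), and it shows that finite rank cannot be omitted from (ii).

\begin{theorem}\label{thm:converse}
Let $K=[-1,1]$, and let $\mathcal S$ be the set of probability measures on $K$ that are invariant under $t\mapsto-t$.
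\begin{enumerate}[(i)]
\item For every nonempty compact connected $\mathcal C\subset\mathcal S$ there is a process satisfying \eqref{eq:ND}, with $\sigma_*=1$, whose set of optimal measures is $\mathcal S$ and for which $\mathcal C_X=\mathcal C$.
\item There is a stationary centred Gaussian process on $\mathbb R$ with entire sample paths whose restriction to $K$ satisfies \eqref{eq:ND} and $\sigma_*>0$, and for which $\mu_u$ does not converge.
\end{enumerate}
\end{theorem}

Thus the limit can be any prescribed element of $\mathcal S$, and it can also happen that all optimal measures are limit points. In particular, no rule based on the set of optimal measures can identify the limit.

We close with two processes from \cite{HN}, for which the overshoot error can be found up to constants. In both, \cite[Section~2]{HN} shows that the optimal measure $\nu$ is unique and has constant potential. The estimates are verified in Subsection~\ref{sub:lower}.

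\begin{example}[Stationary Ornstein--Uhlenbeck process]\label{ex:ou}
Let $R(s,t)=e^{-\lambda|t-s|}$ on $[0,L]$, where $\lambda,L>0$. By \cite[Theorem~3.1]{WCS}, $-\log q(u)-u^2/(2\sigma_*^2)\asymp u^{2/3}$. We obtain
\[
 D(u)\asymp u^{-4/3},\qquad \cE(\mu_u-\nu)=O(u^{-4/3}).
\]
\end{example}

\begin{example}[Fractional Brownian motion]\label{ex:fbm}
Let $X$ be fractional Brownian motion with index $H<1/2$ on $[a,b]$, where $0<a<b$. By \cite[Proposition~2.2]{DHN}, $-\log q(u)-u^2/(2\sigma_*^2)\asymp u^{1/(1+H)}$. We obtain
\[
 D(u)\asymp u^{-(1+2H)/(1+H)},\qquad \cE(\mu_u-\nu)=O\bigl(u^{-(1+2H)/(1+H)}\bigr).
\]
\end{example}

\section{Proofs}

Replacing $(X,u)$ by $(X/\sigma_*,u/\sigma_*)$, we assume $\sigma_*=1$ when proving the general statements. We write $\Pp_u$ and $\Ee_u$ for probability and expectation given $M>u$. The symbols $\eta,\eta_i,\eta_\lambda,\eta_\lambda'$ denote independent standard normal variables, which are independent of $Y$ in the constructions.

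Let $\cH$ be the reproducing kernel Hilbert space of $R$. It is separable and consists of continuous functions. Let $W$ be the isonormal map with $W(R(t,\cdot))=X(t)$. Then
\[
 \langle h,k_\rho\rangle_{\cH}=\int h\,d\rho,\qquad \|k_\rho\|_{\cH}^2=\cE(\rho),\qquad W(k_\rho)=\int X\,d\rho.
\]
By the Cameron--Martin theorem, the law of $X+h$, $h\in\cH$, has density $\exp\{W(h)-\|h\|_{\cH}^2/2\}$ with respect to that of $X$; see \cite{B}. We shall often use the Mills ratio bounds
\begin{equation}\label{eq:mills}
 z\le\omega(z):=\frac{\varphi(z)}{\bP(z)}\le z+\frac1z,\qquad
 \bP(z+y)=\bP(z)e^{-\int_z^{z+y}\omega}\le\bP(z)e^{-zy},\qquad z>0,\ y\ge0.
\end{equation}

\subsection{Regression and Ehrhard's inequality}

Fix an optimal $\nu$. Then $k_\nu\ge1$ on $K$ by the optimality criterion \cite[Theorem~3.1]{HN}. The variable $Y=\int X\,d\nu$ is standard normal, $M\le Y$, and $Z=k_\nu Y-X$ is independent of $Y$.

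\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Anderson's inequality gives $\Pp\{\|Z\|_\infty\le\eps\}\ge e^{-\beta(\eps)}$. For $u>0$, the event $\{Y>u+\eps,\|Z\|_\infty\le\eps\}$ is contained in $\{M>u\}$, so
\begin{equation}\label{eq:sandwich}
 \bP(u+\eps)e^{-\beta(\eps)}\le q(u).
\end{equation}
Also $\Pp\{M\ge u\}\le\bP(u)$ for all real $u$. Hence $g(u)=\bP^{-1}(\Pp\{M\ge u\})$ is finite and $g(u)\ge u$.

Ehrhard's inequality \cite{E} states that, for the standard Gaussian measure $\gamma_n$, convex sets $A,B\subset\mathbb R^n$ and $0<s<1$,
\[
 \Phi^{-1}\bigl(\gamma_n(sA+(1-s)B)\bigr)\ge s\Phi^{-1}(\gamma_n(A))+(1-s)\Phi^{-1}(\gamma_n(B)),
\]
where $\Phi=1-\bP$. Applied to the polyhedra $\{X(t_i)\ge u,\ i\le n\}$, it shows that $g$ is convex when $K$ is finite. Exhausting a countable dense subset of $K$ gives convexity in general. So $g$ is continuous, $M$ has no atoms, and $g(u)=u+\Delta(u)$.

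By \eqref{eq:mills} and \eqref{eq:sandwich}, $\Delta(u)\le\eps+\beta(\eps)/u$. Thus the nonnegative convex function $\Delta$ tends to zero, which makes both $\Delta$ and $\theta\ge0$ nonincreasing. Since $g$ is convex and $g(-\infty)=-\infty$, we have $1-\theta=g'_+>0$. By symmetry $-\med$ is the median of $M$, so $g(-\med)=0$ and
\[
 \int_{-\med}^\infty\theta(v)\,dv=\Delta(-\med)=\med\ge0.
\]
The remaining bounds follow from monotonicity: $(u+\med)\theta(u)\le\med$ and $u\theta(u)/2\le\Delta(u/2)$.
\end{proof}

Differentiating $q=\bP\circ g$, we get
\begin{equation}\label{eq:density}
 p(u)=(1-\theta(u))\varphi(g(u)),\qquad \lambda_M(u)=(1-\theta(u))\,\omega(g(u)).
\end{equation}

\subsection{The overshoot}

\begin{proof}[Proof of Theorem~\ref{thm:overshoot}]
Under $\Pp_u$, the variable $u(M-u)$ has hazard rate $\ell(x)=\lambda_M(u+x/u)/u$, $x\ge0$. By \eqref{eq:mills}, \eqref{eq:density} and Lemma~\ref{lem:profile},
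\begin{equation}\label{eq:hazard}
 1-\theta(u)\le\ell(x)\le1+\frac{\Delta(u)}u+\frac{x+1}{u^2}.
\end{equation}
Put $\ell_-=\min\{\ell,1\}$ and $\ell_+=\max\{\ell,1\}$. The densities of $u(M-u)$ and $\xi$ both dominate $\ell_-(x)\exp\{-\int_0^x\ell_+\}$, while $\ell_+(x)\exp\{-\int_0^x\ell_+\}$ integrates to one. Therefore
\[
 D(u)\le\int_0^\infty(\ell_+(x)-\ell_-(x))e^{-\int_0^x\ell_+}\,dx\le\int_0^\infty|\ell(x)-1|e^{-x}\,dx,
\]
and \eqref{eq:hazard} gives the stated bound. Lemma~\ref{lem:profile} shows that $\Delta(u)$ and $u\theta(u)$ are at most $\med$ and tend to zero. This proves the other claims, the last one by \eqref{eq:hazard} at $x=0$.
\end{proof}

\subsection{The location of the minimum}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Let $h\in\cH$ and $f(x)=\int_{-\infty}^xf'(v)\,dv$, where $f'\ge0$ is continuous with compact support. We start from the identity
\begin{equation}\label{eq:ibp}
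 \Ee\{f'(M)h(T)\}=\Ee\{W(h)f(M)\}
\end{equation}
of \cite[Proposition~3.2]{HN}, which has the following short proof. For every real $\eps$ we have $\min(X+\eps h)\le M+\eps h(T)$, and so
\[
 \Ee\bigl\{f(M)e^{\eps W(h)-\eps^2\|h\|_{\cH}^2/2}\bigr\}\le\Ee\{f(M+\eps h(T))\}.
\]
Both sides are differentiable in $\eps$ and agree at zero, hence their derivatives agree there.

The right side of \eqref{eq:ibp} equals $\int f'(v)\Ee\{W(h);M>v\}\,dv$. As $f'$ is arbitrary,
\begin{equation}\label{eq:local}
 p(v)\langle h,k_{\pi_v}\rangle_{\cH}=\Ee\{W(h);M>v\}\qquad\text{for almost every }v.
\end{equation}
Now we use the classical fact that half-spaces have the largest barycentre. If $\|h\|_{\cH}=1$ and $z=g(v)$, then
\begin{equation}\label{eq:half}
 \Ee\{W(h);M>v\}\le\Ee\{(W(h)-z)_+\}+z\bP(z)=\varphi(z).
\end{equation}
Let $h$ run through a countable dense subset of the unit sphere. Then \eqref{eq:density}, \eqref{eq:local} and \eqref{eq:half} give $\|k_{\pi_v}\|_{\cH}\le1/(1-\theta(v))$ for almost every $v$. With Lemma~\ref{lem:profile}, this is \eqref{eq:main}. The measure $\mu_u$ is a mixture of the $\pi_v$, $v>u$. Since $\cE^{1/2}$ is convex and $\theta$ is nonincreasing, $\mu_u$ obeys the same bound.

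For every $\mu\in\cM(K)$, the inequality $k_\nu\ge1$ gives
\[
 \cE(\mu-\nu)=\cE(\mu)-2\int k_\nu\,d\mu+1\le\cE(\mu)-1.
\]
So \eqref{eq:energy} holds with $r=(1-\theta)^{-2}-1$. On $[1,\infty)$ this function is nonincreasing and bounded by a multiple of $\theta$, hence integrable and $o(1/u)$.

Finally, the compact sets $\{\mu:\cE(\mu)\le1+\eps\}$ decrease to the set of optimal measures as $\eps\downarrow0$. If this set is $\{\nu\}$, then $\pi_v\Longrightarrow\nu$ outside a null set. For bounded measurable $\phi$ and $f\in C(K)$, conditioning on $M$ gives
\[
 \left|\Ee_u\Bigl\{\phi(u(M-u))\Bigl(f(T)-\int f\,d\nu\Bigr)\Bigr\}\right|
 \le\|\phi\|_\infty\operatorname*{ess\,sup}_{v>u}\left|\int f\,d(\pi_v-\nu)\right|\longrightarrow0.
\]
Together with Theorem~\ref{thm:overshoot}, this proves the joint limit.
\end{proof}

\subsection{Lower bounds}\label{sub:lower}

Suppose that $k_\nu\equiv1$. Then $X=Y-Z$ and $M=Y-N$, where $N=\max Z\ge\int Z\,d\nu=0$. Under $\Pp_u$, the law of $Z$ has density $\bP(u+N)/q(u)$ with respect to its original law. By \eqref{eq:mills},
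\[
 q(u+1/u)=\Ee\{\bP(u+N+1/u)\}\le e^{-1}\Ee\{\bP(u+N)e^{-N/u}\}.
\]
Comparing the probabilities of $(1,\infty)$ under the two laws defining $D(u)$, we obtain
\begin{equation}\label{eq:lower}
 D(u)\ge e^{-1}\Ee_u\{1-e^{-N/u}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
On the Cantor set $\{2\sum_it_i3^{-i}:t_i\in\{0,1\}\}$ let $c_i(t)=t_i$, and extend $c_i$ affinely across the gaps. Then $c_i:[0,1]\to[0,1]$ is continuous, and $0$ is the only common zero of these functions. For a summable sequence $a_i>0$ put
\[
 X=Y-\sum_ia_i\eta_ic_i,\qquad\text{so that}\qquad \cE(\mu)=1+\sum_ia_i^2\Bigl(\int c_i\,d\mu\Bigr)^2,\quad\mu\in\cM([0,1]).
\]
The only optimal measure is $\nu=\delta_0$, and $k_\nu\equiv1$. Moreover, $N=\sum_ia_i(\eta_i)_+$ and $c_i(T)=\mathbf1_{\{\eta_i>0\}}$ almost surely.

Let $u\ge2$ be so large that $\Pp\{N\le u\}\ge1/2$, and let $a_i\le2/u$. Put $N_i=N-a_i(\eta_i)_+$ and $A_i=\{1\le\eta_i\le2,\ N_i\le u\}$. On $A_i$ we have $N\le N_i+4/u\le2u$. Since $\omega\le4u$ on $[u,3u]$, this gives $\bP(u+N)\ge e^{-16}\bP(u+N_i)$ on $A_i$. Therefore
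\[
 \Pp_u(A_i)\ge e^{-16}\,\Pp\{1\le\eta\le2\}\,\frac{\Ee\{\bP(u+N_i);N_i\le u\}}{\Ee\{\bP(u+N_i)\}}\ge c
\]
with an absolute constant $c>0$. Indeed, $\bP$ is decreasing, so the last quotient is at least $\Pp\{N_i\le u\}\ge1/2$. Using \eqref{eq:lower} and $1-e^{-y}\ge e^{-2}y$ on $[0,2]$, we find
\[
 \cE(\mu_u-\nu)\ge c^2\sum_{a_i\le2/u}a_i^2,\qquad
 uD(u)\ge e^{-3}\Ee_u\{N;N\le2u\}\ge ce^{-3}\sum_{a_i\le2/u}a_i.
\]
We may assume that $e(\cdot)$ is nonincreasing. For each $j\ge1$ let exactly $n_j$ of the $a_i$ equal $2^{-j}$, where
\[
 n_j=1+\Bigl\lceil C2^j\bigl(2^jr(2^j)+e(2^j)-e(2^{j+1})\bigr)\Bigr\rceil.
\]
Then $\sum_ia_i<\infty$, because $\sum_j2^jr(2^j)<\infty$. For $2^j\le u<2^{j+1}$ the two sums above are at least $Cr(2^j)\ge Cr(u)$ and $Ce(2^j)\ge Ce(u)$, respectively. A large $C$ completes the proof.
\end{proof}

\begin{proof}[Verification of Examples~\ref{ex:ou} and~\ref{ex:fbm}]
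Take $H=1/2$ in the first example. The quoted results say that $\Psi(u):=\log(\bP(u)/q(u))\asymp u^{1/(1+H)}$. By \eqref{eq:mills}, $\Delta(u)\le\Psi(u)/u$, and the upper bounds follow from Lemma~\ref{lem:profile} and Theorems~\ref{thm:overshoot} and~\ref{thm:location}.

Choose $C\ge1$ with $\Psi(Cu)\ge2\Psi(u)$ for large $u$, and put $\eps=\Psi(u)/(6Cu)$. For large $u$ we have $\Pp\{N\le\eps\}\le q(Cu)/\bP(Cu+\eps)\le e^{-\Psi(Cu)+3Cu\eps}$. Hence
\[
 \Pp_u\{N\le\eps\}\le e^{\Psi(u)}\Pp\{N\le\eps\}\le e^{-\Psi(u)/2}\longrightarrow0,
\]
and \eqref{eq:lower} shows that $D(u)$ is at least a constant times $\Psi(u)/u^2$.
\end{proof}

\subsection{Several optimal measures}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
Since $M$ has no atoms, $u\mapsto\mu_u$ is continuous. Thus $\mathcal C_X$ is the decreasing intersection of the nonempty compact connected sets $\overline{\{\mu_v:v\ge u\}}$, and it inherits these properties. Its elements are optimal by \eqref{eq:energy}.

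Fix $s\ge0$ and $f\in C(K)$. As
\[
 \Ee_u\{f(T);u(M-u)>s\}=\frac{q(u+s/u)}{q(u)}\int f\,d\mu_{u+s/u}
\]
and the quotient tends to $e^{-s}$, the joint limit will follow from
\begin{equation}\label{eq:slow}
 \int f\,d\mu_{u+s/u}-\int f\,d\mu_u\longrightarrow0.
\end{equation}
For $k\in\cH$ let $\gamma_{u,k}$ be the law of $X+k$ under $\Pp_u$. Its density with respect to the law of $X$ is
\[
 q(u)^{-1}\mathbf1_{\{\min(X-k)>u\}}\exp\{W(k)-\|k\|_{\cH}^2/2\}.
\]
We use twice that $\dtv(P,P')=\int(1-p'/p)_+\,dP$ for laws with densities $p,p'$. First,
\[
 \dtv(\gamma_{u,0},\gamma_{u,k})\le\Pp_u\{M\le u+\|k\|_\infty\}+\Ee_u\{|W(k)|\}+\|k\|_{\cH}^2/2.
\]
The argument of \eqref{eq:half} and \eqref{eq:mills} give $\Ee_u\{|W(k)|\}\le\|k\|_{\cH}(g(u)+2/g(u))$. Hence, for $h\in\cH$ and $\eps>0$,
\begin{equation}\label{eq:shift1}
 \limsup_{u\to\infty}\dtv(\gamma_{u,0},\gamma_{u,\eps h/u})\le\eps(\|h\|_\infty+\|h\|_{\cH}).
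\end{equation}
Second, on $\{M>u\}$ the path $X+sk_\nu/u$ lies above $u+s/u$. At this path, the density of $\gamma_{u+s/u,0}$ divided by that of $\gamma_{u,sk_\nu/u}$ equals
\[
 \frac{q(u)}{q(u+s/u)}\exp\Bigl\{-\frac{sY}u-\frac{s^2}{2u^2}\Bigr\}.
\]
This tends to one in $\Pp_u$-probability, because $Y>u$ and $\Ee_u\{Y\}\le\omega(g(u))=u+o(1)$ by \eqref{eq:half}. Therefore
\begin{equation}\label{eq:shift2}
 \dtv(\gamma_{u,sk_\nu/u},\gamma_{u+s/u,0})\longrightarrow0.
\end{equation}

Let $T'$ and $T''$ be the minimizers of $X+sk_\nu/u$ and $X+\eps h/u$, which are almost surely unique. Since $k_\nu\ge1$, we have $X(T')\le M+s(k_\nu(T)-1)/u$. Also
\[
 M+\eps h(T'')/u\le X(t)+\eps h(t)/u,\qquad t\in K.
\]
Taking $t=T$ gives $h(T'')\le h(T)$. Taking $t=T'$ gives $h(T'')\le h(T')+s(k_\nu(T)-1)/\eps$. Consequently,
\[
 \Ee_u\{(h(T)-h(T'))_+\}\le\Ee_u\{h(T)-h(T'')\}+\frac s\eps\Ee_u\{k_\nu(T)-1\}.
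\]
The first term is at most $2\|h\|_\infty\dtv(\gamma_{u,0},\gamma_{u,\eps h/u})$. The second tends to zero, since $\int k_\nu\,d\mu_u\le\cE(\mu_u)^{1/2}\to1$. Let $u\to\infty$ and then $\eps\downarrow0$, using \eqref{eq:shift1}. Applying the result to $h$ and $-h$, we get $\Ee_u\{|h(T)-h(T')|\}\to0$.

The continuous functions with this property form a closed algebra containing the constants and $\cH$. By \eqref{eq:ND} this algebra separates points, so it is $C(K)$ by the Stone--Weierstrass theorem. Now \eqref{eq:slow} follows from \eqref{eq:shift2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(ii)]
Write $f=(f_1,\ldots,f_n)$. For a product of intervals $B\subset\mathbb R^d$ put
\[
 A_B=\Bigl\{x\in\mathbb R^n:\ 1<\langle x,f(t)\rangle=\min_{s\in K}\langle x,f(s)\rangle\text{ for some }t\in B\cap K\Bigr\},
\]
and let $v_B(y)$ be the volume of $A_B\cap\{|x|\le y\}$. Write $v=v_{\mathbb R^d}$ and $y_0=\inf\{y:v(y)>0\}$. Scaling and Fubini's theorem give
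\[
 \mu_u(B)=\frac{\int_{y_0}^\infty v_B(y)\,ye^{-u^2y^2/2}\,dy}{\int_{y_0}^\infty v(y)\,ye^{-u^2y^2/2}\,dy}.
\]
The sets $A_B$ are globally subanalytic. By \cite{CLR}, the volumes of a globally subanalytic family of bounded sets are given by a polynomial in globally subanalytic functions of the parameter and their logarithms. So $v_B/v$ is definable in the structure $\mathbb R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. It is therefore monotone just to the right of $y_0$. Being bounded, it has a limit at $y_0$.

The function $v$ is nondecreasing, positive on $(y_0,\infty)$ and $O(y^n)$. Hence the normalised measure in the denominator concentrates at $y_0$ as $u\to\infty$. Thus $\mu_u(B)$ converges for every $B$, which implies weak convergence.
\end{proof}

\subsection{Prescribed limit sets}

For the rest of this section $K=[-1,1]$, and $d_W$ is the $1$-Wasserstein distance. It metrizes weak convergence and satisfies $d_W\le2\dtv$. The conditional location law of a process $X_n$ is denoted by $\mu_u^{(n)}$.

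\begin{proof}[Proof of Theorem~\ref{thm:converse}(i)]
Symmetrisation identifies $\cM([0,1])$ with $\mathcal S$. By Lemma~\ref{lem:empirical}, there is a dense sequence of distinct points $s_1=1,s_2,\ldots$ in $(0,1]$ such that the measures
\[
 \rho_n=\frac1{2n}\sum_{i=1}^n(\delta_{s_i}+\delta_{-s_i})
\]
have limit set $\mathcal C$. Let $V_n$ consist of the odd continuous functions that are affine between consecutive points of $\{0,\pm s_1,\ldots,\pm s_n\}$. In the coordinates $z_i=z(s_i)$ we have $\max z=\max_{i\le n}|z_i|$ on $V_n$. Let $e_n\in V_n$ equal one at $s_n$ and zero at $s_1,\ldots,s_{n-1}$. For summable $a_i>0$ define
\[
 Z_n=\sum_{i\le n}a_i\eta_ie_i,\qquad X_n=Y-Z_n,\qquad X=\lim_{n\to\infty}X_n.
\]
These processes satisfy \eqref{eq:ND}, because $e_1(t)=t$. For $X$ we have $\cE(\mu)=1+\sum_ia_i^2(\int e_i\,d\mu)^2$. The $e_i$ span a dense subspace of the odd continuous functions, so $\sigma_*=1$ and the optimal measures are exactly the elements of $\mathcal S$.

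We claim that for $n\ge3$ there is $U_n$, depending on $a_1,\ldots,a_n$ but not on $a_{n+1}$, such that
\begin{equation}\label{eq:claim}
 \dtv(\mu_u^{(n+1)},\rho_{n+1})\le\frac4{n+1},\qquad u\ge U_n.
\end{equation}
The density of $Z_{n+1}$ is proportional to $e^{-Q_0-Q_1}$. Here the quadratic form $Q_0(z_1,\ldots,z_n)$ comes from $Z_n$, and $Q_1=(z_{n+1}-l(z))^2/(2a_{n+1}^2)$, where $l$ interpolates linearly between the two neighbours of $s_{n+1}$. By Lemma~\ref{lem:cone}, up to an error $1/(n+1)$ for $u\ge U_n$, we may replace $\mu_u^{(n+1)}$ by the law of the maximizer under the density proportional to $\exp\{-\max_i|z_i|-Q_1(z/u)\}$.

Split $z=(z',z'')$, where $Q_1$ depends only on $z'\in\mathbb R^3$ and $z''$ has $k=n-2$ coordinates. Put $F(x)=\int_{\|z'\|_\infty\le x}e^{-Q_1(z'/u)}\,dz'$. By scaling, $F(x)/x^3$ is nonincreasing, so $F'(x)\le3F(x)/x$. The unnormalised masses of $\{\|z'\|_\infty>\|z''\|_\infty\}$ and of its complement are
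\[
 \int_0^\infty e^{-x}(2x)^kF'(x)\,dx\qquad\text{and}\qquad k\int_0^\infty e^{-x}(2x)^k\frac{F(x)}x\,dx.
\]
The complement therefore has probability at least $k/(k+3)=k/(n+1)$. On it, the maximizer is uniform on the $2k$ points $\pm s_i$ belonging to $z''$. Each of them thus receives mass at least $1/(2(n+1))$, and the distance to $\rho_{n+1}$ is at most $3/(n+1)$. This proves \eqref{eq:claim}.

Now choose the $a_n$ recursively, starting with $a_1=a_2=a_3=1$. Once $a_1,\ldots,a_n$ are fixed, take $U_n$ as above, larger than $n$ and than its predecessor. Lemma~\ref{lem:perturb} for $X_n$, with $U=U_n$ and $\delta=1/n$, supplies $\eps_n>0$. Require $a_j\le2^{-j}\eps_n$ for all $j>n$. Each $a_j$ is subject to finitely many constraints, and $\Ee\{\|X-X_n\|_\infty\}\le\eps_n$. Hence
\[
 d_W(\mu_u,\rho_n)\le9/n,\qquad U_{n-1}\le u\le U_n,\quad n\ge4.
\]
It follows that $\mathcal C_X=\mathcal C$.
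\end{proof}

\subsection{A stationary process without a limit}

For a finite set $\Lambda\subset(0,\infty)$ let $V_\Lambda$ be the real span of $\cos\lambda t$ and $\sin\lambda t$, $\lambda\in\Lambda$. We construct an increasing sequence of spectra along which the measures $\mu_{V_\Lambda}$ of the appendix oscillate. The new frequencies are added alternately in close pairs and in close triples.

\begin{proof}[Proof of Theorem~\ref{thm:converse}(ii)]
\emph{Step 1: two disjoint sets of measures.}
For $d\in\{2,3\}$ let $\mathcal P_d$ be the space of complex polynomials of degree less than $d$, with a Lebesgue measure $dP$. Put
\[
 J_d(\mu)=\int_{\mathcal P_d}\exp\Bigl\{-\int_K|P|\,d\mu\Bigr\}\,dP,\qquad\mu\in\cM(K).
\]
This is finite exactly when $\int|P|\,d\mu$ is a norm, that is, when the support of $\mu$ has at least $d$ points. At such measures $J_d$ is continuous, since the norms converge uniformly on a sphere. By Fatou's lemma $J_d$ is lower semicontinuous everywhere, so it has a minimizer $\kappa_d$.

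For almost every $P\in\mathcal P_2$, the function $|P|$ is strictly convex on $K$. If $\mu(-1,1)>0$, then replacing $\mu$ by the measure on $\{-1,1\}$ with the same mean strictly increases $\int|P|\,d\mu$ for these $P$. So all minimizers of $J_2$ are carried by $\{-1,1\}$, and $J_3$ is infinite at them. By compactness, there is $c>1$ for which the compact sets
\[
 F_d=\{\mu:J_d(\mu)\le cJ_d(\kappa_d)\},\qquad d=2,3,
\]
are disjoint. Choose $\delta>0$ such that $F_d$ contains the closed $d_W$-ball of radius $\delta$ about $\kappa_d$. Divide $K$ into finitely many closed intervals $I$ of positive length at most $\delta$.

Call $\Lambda$ \emph{admissible} if $\max_Iv>0$ for each of these intervals and each nonzero $v\in V_\Lambda$. The empty set is admissible. If $\Lambda$ is admissible, then no element of $V_\Lambda$ is negative throughout $I$. By the separation theorem, each $I$ then carries a probability measure annihilating $V_\Lambda$. Redistributing the mass of $\kappa_d$ within the intervals, we find
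\begin{equation}\label{eq:kappa}
 \kappa\in F_d\qquad\text{with}\qquad\int v\,d\kappa=0,\quad v\in V_\Lambda.
\end{equation}

\emph{Step 2: adding frequencies.}
Fix an admissible $\Lambda$, a value of $d$, and $n\ge3$. Take rationally independent $b_1,\ldots,b_n>0$. For large $L$ put
\[
 \Lambda'=\Lambda\cup\{Lb_j+k/L:\ 1\le j\le n,\ 0\le k<d\},\qquad\zeta_L(t)=-iL(e^{it/L}-1).
\]
The formula
\[
 z(t)=v(t)+\sum_{j=1}^n\operatorname{Re}\bigl\{P_j(\zeta_L(t))e^{iLb_jt}\bigr\}
\]
defines a linear bijection from $V_\Lambda\times\mathcal P_d^n$ onto $V_{\Lambda'}$. We give $V_{\Lambda'}$ the image of the product Lebesgue measure. As $L\to\infty$, $\zeta_L(t)\to t$ uniformly on $K$. By Kronecker's theorem, for every $\eps>0$ all sufficiently long segments of the curve $x\mapsto(e^{ib_jx})_{j\le n}$ are $\eps$-dense in the torus. Hence, for each interval $I$,
\[
 \max_Iz\longrightarrow\max_I\Bigl(v+\sum_j|P_j|\Bigr).
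\]
The convergence is uniform on the unit sphere of $V_\Lambda\times\mathcal P_d^n$, by equicontinuity, and the limit is positive there. We can therefore fix $L\ge1$ such that $\Lambda'$ is admissible and, for all $(v,P_1,\ldots,P_n)$,
\begin{equation}\label{eq:envelope}
 \max_Kz\ge\Bigl(1-\frac1n\Bigr)\max_K\Bigl(v+\sum_j|P_j|\Bigr),\qquad
 z\le v+\sum_j|P_j|+\frac1n\sum_j\|P_j\|_\infty.
\end{equation}
The space $V_{\Lambda'}$ separates the points of $K$, since $\Lambda'$ contains two frequencies at distance $1/L\le1$. Write $\tau_n=\mu_{V_{\Lambda'}}$.

\emph{Step 3: every limit point $\mu$ of $(\tau_n)$ belongs to $F_d$.}
Let $B$ be a ball in $\mathcal P_d$ and $J_B=\int_B\exp\{-\int|P|\,d\mu\}\,dP$. Let $P_1,P_2,\ldots$ be independent with density $J_B^{-1}\exp\{-\int|P|\,d\mu\}$ on $B$, and put $f(t)=\Ee\{|P_1(t)|\}$. The differential entropy of $P_1$ is $\log J_B+\int f\,d\mu$. Consider
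\[
 \psi_n(y)=\log\int_{V_{\Lambda'}}\exp\{-\max_K(z-yf)\}\,dz,\qquad y\in\mathbb R.
\]
The integrand is log-concave in $(y,z)$. Marginals of log-concave functions are log-concave \cite{P}, so $\psi_n$ is concave. Evaluating $z-yf$ at the maximizer of $z$ gives $\psi_n(y)\le\psi_n(0)+\log\int e^{yf}\,d\tau_n$. Thus the right derivative of $\psi_n$ at zero is at most $\int f\,d\tau_n$, and
\begin{equation}\label{eq:mink}
 \psi_n(n)\le\psi_n(0)+n\int f\,d\tau_n.
\end{equation}
This is a functional form of Minkowski's first inequality for convex bodies.

To bound $\psi_n(0)$, note that \eqref{eq:kappa} and \eqref{eq:envelope} imply, for every point of $V_\Lambda\times\mathcal P_d^n$,
\[
 \max_Kz\ge\Bigl(1-\frac2n\Bigr)\sum_j\int|P_j|\,d\kappa+\frac1n\max_Kv.
\]
Integration gives $\psi_n(0)\le n\log J_d(\kappa)+O(\log n)$.

To bound $\psi_n(n)$, take $v$ uniform on the unit ball of $V_\Lambda$, independently of the random $P_j$. By \eqref{eq:envelope} and the law of large numbers in $C(K)$,
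\[
 \Ee\{\max_K(z-nf)\}\le O(1)+\Ee\Bigl\{\Bigl\|\sum_{j\le n}(|P_j|-f)\Bigr\|_\infty\Bigr\}=o(n).
\]
Jensen's inequality bounds $\psi_n(n)$ from below by the entropy of $(v,P_1,\ldots,P_n)$ minus this expectation. So
\[
 \psi_n(n)\ge n\Bigl(\log J_B+\int f\,d\mu\Bigr)-o(n).
\]
Insert both bounds in \eqref{eq:mink}, divide by $n$, and pass to the subsequence along which $\tau_n\Longrightarrow\mu$. This yields $J_B\le J_d(\kappa)$. Letting $B$ increase to $\mathcal P_d$, we get $J_d(\mu)\le J_d(\kappa)$, so $\mu\in F_d$.

\emph{Step 4: the process.}
Let $7\delta_0>0$ be the distance between $F_2$ and $F_3$. Put $d_n=2$ for even $n$ and $d_n=3$ for odd $n$. Steps 2 and 3 give admissible sets $\emptyset=\Lambda_0\subset\Lambda_1\subset\cdots$ such that $V_{\Lambda_n}$ separates points and $d_W(\mu_{V_{\Lambda_n}},F_{d_n})\le\delta_0$ for $n\ge1$. Define the stationary processes
\[
 X_n(t)=Y-\sum_{j=1}^na_j\sum_{\lambda\in\Lambda_j\setminus\Lambda_{j-1}}(\eta_\lambda\cos\lambda t+\eta'_\lambda\sin\lambda t).
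\]
Once $a_1,\ldots,a_n>0$ are fixed, Lemma~\ref{lem:cone} gives $u_n\ge n$ with $d_W(\mu_{u_n}^{(n)},\mu_{V_{\Lambda_n}})\le\delta_0$. By Lemma~\ref{lem:perturb}, the later coefficients can be taken so small that $X=\lim_jX_j$ satisfies $d_W(\mu_{u_n},\mu_{u_n}^{(n)})\le\delta_0$. We also impose $a_j\sum_{\lambda\in\Lambda_j}e^{j\lambda}\le2^{-j}$, so that almost surely the series converges locally uniformly on $\mathbb C$. Each $a_j$ is again subject to only finitely many constraints.

The process $X$ is stationary and has entire paths. It satisfies \eqref{eq:ND} on $K$, and $\sigma_*^2\ge\Var Y=1$. Finally, $d_W(\mu_{u_n},F_{d_n})\le3\delta_0$ for all $n$, so $d_W(\mu_{u_n},\mu_{u_{n+1}})\ge\delta_0$. Hence $\mu_u$ does not converge.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Finite-dimensional residuals}

Let $V\subset C(K)$ be a finite-dimensional space that separates points, and suppose that $N(v):=\max_Kv>0$ for all nonzero $v\in V$. By \cite[Lemma~2.6]{KP}, almost every $v\in V$ has a unique maximizer. Let $\mu_V$ be the law of this maximizer when $v$ has density proportional to $e^{-N(v)}$.

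\begin{lemma}\label{lem:cone}
Let $X=Y-Z$, where $Y$ is standard normal and $Z$ is an independent Gaussian element of $V$. Suppose that $Z$ has density proportional to $e^{-Q_0-Q_1}$, where $Q_0,Q_1$ are nonnegative quadratic forms. Let $G_u$ be the law with density proportional to $\exp\{-N(v)-Q_1(v/u)\}$. Then, for fixed $Q_0$ and uniformly in $Q_1$,
\[
 \dtv\bigl(\cL(uZ\mid M>u),G_u\bigr)\longrightarrow0,\qquad u\to\infty.
\]
In particular, $\mu_u\to\mu_V$ in total variation for every nondegenerate centred Gaussian $Z$ in $V$.
\end{lemma}

\begin{proof}
The density of the first law with respect to $G_u$ is proportional to
\[
 w_u(v)=e^{-Q_0(v/u)}e^{N(v)}\,\bP(u+N(v)/u)/\bP(u).
\]
By \eqref{eq:mills}, $0<w_u\le1$ and $w_u\to1$ uniformly on compact sets. The distance is thus at most $\int(1-w_u)\,dG_u$. Substituting $2v$ for $v$ shows that $\int e^{N/2}\,dG_u\le2^{\dim V}$. The sublevel sets of $N$ are compact, so the laws $G_u$ are tight uniformly in $u$ and $Q_1$, and the first claim follows. For the second, take $Q_1=0$ and note that $T$ is the maximizer of $uZ$.
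\end{proof}

\subsection{Small perturbations}

\begin{lemma}\label{lem:perturb}
Let $X$ on $[-1,1]$ satisfy \eqref{eq:ND} and $\sigma_*>0$. For $U,\delta>0$ there is $\eps>0$ such that, for every continuous process $X'$ with $\Ee\{\|X'-X\|_\infty\}\le\eps$, the conditional location laws satisfy $d_W(\mu_u',\mu_u)\le\delta$ for $0\le u\le U$.
\end{lemma}

\begin{proof}
Otherwise there are processes $X_n$ and levels $u_n\in[0,U]$ violating the conclusion such that $X_n\to X$ uniformly almost surely and $u_n\to u$. The minimizers of $X_n$ converge almost surely to the unique minimizer $T$. Since $M$ has no atoms, the indicators of $\{\min X_n>u_n\}$ and $\{M>u_n\}$ converge almost surely to that of $\{M>u\}$, an event of positive probability. So both conditional laws tend to $\mu_u$, a contradiction.
\end{proof}

\subsection{Limit sets of empirical measures}

The last lemma is essentially known in the theory of uniform distribution; see \cite{W}. We prove the form used above.

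\begin{lemma}\label{lem:empirical}
For every nonempty compact connected $\mathcal C\subset\cM([0,1])$ there is a dense sequence of distinct points $s_1=1,s_2,\ldots$ in $(0,1]$ whose empirical measures have limit set $\mathcal C$.
\end{lemma}

\begin{proof}
By connectedness, any two points of $\mathcal C$ are joined in $\mathcal C$ by a finite chain with arbitrarily short steps. Running through finer and finer nets, we obtain $\kappa_j\in\mathcal C$ with limit set $\mathcal C$ and $d_W(\kappa_j,\kappa_{j+1})\to0$. Choose a finite list $B_j$ of $l_j$ points that is $1/j$-dense in $[0,1]$ and whose empirical measure is within $1/j$ of $\kappa_j$. Write down $r_1$ copies of $B_1$, then $r_2$ copies of $B_2$, and so on, where
\[
 r_jl_j\ge j\Bigl(l_{j+1}+\sum_{i<j}r_il_i\Bigr).
\]
While the copies of $B_{j+1}$ are being written, all but a fraction $1/j$ of the terms so far belong to complete copies of $B_j$ or $B_{j+1}$. The empirical measure is then within $2/j+d_W(\kappa_j,\kappa_{j+1})$ of $\kappa_j$, so the limit set is $\mathcal C$. Finally, replace the first term by $1$ and move the $n$th term by at most $1/n$ to make all terms distinct and positive. This preserves density and the limit set.
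\end{proof}

\end{document}
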